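\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ev}{{\rm S}}
\newcommand{\Od}{{\rm A}}

\title{Exact Probes of Electron--Muon Universality in $B\to K^{(*)}\ell^+\ell^-$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rare $b\to s\ell^+\ell^-$ decays test whether new interactions treat electrons and muons alike. Fleischer, Malami, Rehult and Vos pointed out that $R_K\simeq1$ permits large CP-violating differences between the two flavours, and proposed to look for them in CP asymmetries of $B\to K\ell^+\ell^-$. We show that this test depends on long-distance input and can miss a difference as large as three quarters of the Standard Model coupling. We then construct probes with neither limitation. Two ratios of angular moments of $B\to K^*\ell^+\ell^-$ are equal to the complex numbers $(C_{9e}-C_{9\mu})/C_{10\mu}$ and $C_{10e}/C_{10\mu}$. At leading order in QED, this holds for arbitrary charm-loop amplitudes, for New Physics of any size, in bins of any width and with the full lepton-mass dependence. The only hadronic inputs are two ratios of local form factors. With right-handed currents included, we obtain all eight real parameters of vector and axial-vector universality violation in closed form.
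\end{abstract}

\section{Introduction}
How well do we know that the $b\to s$ transition couples equally to electrons and muons? The best evidence comes from the ratios of CP-averaged rates \cite{HK}
\begin{equation}
R_{K^{(*)}}=\frac{\Gamma(B\to K^{(*)}\mu^+\mu^-)}{\Gamma(B\to K^{(*)}e^+e^-)}\ ,
\end{equation}
which agree with the Standard Model (SM) value of one \cite{RK,RKhigh}. Fleischer, Malami, Rehult and Vos \cite{source,FMRV} showed that this is weak evidence if New Physics (NP) violates CP. For benchmark muon couplings, a fixed charm-loop model and one free complex coefficient, they found an extended region of allowed electron couplings. They proposed to explore it with the CP asymmetries of $B\to K\ell^+\ell^-$. LHCb has since measured the mixing-induced asymmetry for muons \cite{LHCbTD} and the angular distribution of $B^0\to K^{*0}e^+e^-$ \cite{LHCbee}. Complex muon couplings have been constrained in $B\to K^*\mu^+\mu^-$ using parametrizations of the long-distance amplitudes \cite{FV,ACS,LHCbCP}.

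Several methods reduce the charm-loop dependence of universality tests. Closest to ours is the observable $\widetilde M$ of Capdevila et al.\ \cite{CDMV}. For real NP in $C_9$ alone and at large recoil, it removes the polarization-independent part of the charm loop, but not the remainder. The weighted differences of \cite{SSD} suppress the charm loop kinematically. Mauri, Serra and Silva Coutinho \cite{MSS} proposed to fit both lepton modes with shared hadronic parameters. In pseudoexperiments with real couplings, they found the fitted differences of $C_9$ and $C_{10}$ to be stable under changes of the parametrization. For a single lepton flavour, the algebraic elimination of non-local amplitudes was studied in \cite{DS,MSD}.

Like \cite{CDMV,SSD,MSS}, we use the fact that long-distance effects are lepton universal. Our new result is an explicit solution for the electron--muon differences in which these effects cancel identically. It is given in \eqref{eq:main} for complex $C_9$ and $C_{10}$, and in \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} for right-handed currents. Since the solution is unique, it also proves that no non-universal coupling of this type can stay hidden.

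\section{Locating the blind spots of $B\to K\ell^+\ell^-$}
We work with the effective Hamiltonian
\begin{equation}
\mathcal H_{\rm eff}=\mathcal H_{\rm had}-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\sum_{\ell=e,\mu}\ \sum_{i=9,10}\left(C_{i\ell}\mathcal O_{i\ell}+C'_{i\ell}\mathcal O'_{i\ell}\right),
\end{equation}
where $\mathcal H_{\rm had}$ contains the dipole and four-quark operators, and
\begin{equation}
\mathcal O^{(\prime)}_{9\ell}=\frac{e^2}{16\pi^2}[\bar s\gamma^\mu P_{L(R)}b][\bar\ell\gamma_\mu\ell]\ ,\qquad
\mathcal O^{(\prime)}_{10\ell}=\frac{e^2}{16\pi^2}[\bar s\gamma^\mu P_{L(R)}b][\bar\ell\gamma_\mu\gamma_5\ell]\ .
\end{equation}
Scalar and tensor operators are not included. At leading order in QED, $\mathcal H_{\rm had}$ produces the lepton pair through a single photon. Its contribution therefore multiplies the leptonic vector current and is the same for both flavours. We drop the index $\ell$ where possible and write
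\begin{equation}
v_\pm=C_9\pm C_9'\ ,\qquad a_\pm=C_{10}\pm C_{10}'\ ,\qquad \Delta X=X_e-X_\mu\ .
\end{equation}

In this section we neglect the lepton masses. As in \cite{FMRV}, we also take $\mathcal H_{\rm had}$ to have no weak phase relative to $V_{tb}V_{ts}^*$. The vector and axial amplitudes of $\bar B\to\bar K\ell^+\ell^-$ are then proportional to $v_++h_K(q^2)$ and $a_+$, where $h_K$ is the photon contribution and $q^2$ is the squared dilepton mass. CP conjugation replaces $v_+$ and $a_+$ by their complex conjugates and leaves $h_K$ unchanged \cite{DNV}. The angular distribution is proportional to $\sin^2\theta_\ell$, and the $B_d$ width difference is negligible. This leaves three observables: the CP-averaged rate, which is a flavour-independent factor times $\gamma$, and the direct and mixing-induced CP asymmetries. They are given by
\begin{equation}\label{eq:K}
\begin{aligned}
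\gamma&=|v_+|^2+|a_+|^2+|h_K|^2+2\re v_+\re h_K\ ,\\
\gamma\,\mathcal A_{\rm CP}^{\rm dir}&=2\im v_+\im h_K\ ,\\
\gamma\,\mathcal A_{\rm CP}^{\rm mix}&=-\im\left[e^{-i\phi_d}\left(v_+^2+a_+^2+|h_K|^2+2v_+\re h_K\right)\right],
\end{aligned}
\end{equation}
with $\phi_d$ the $B_d$ mixing phase. None of them depends on $v_-$ or $a_-$.

Suppose that all three agree between electrons and muons at every $q^2$, and that $\re h_K$ is not constant. The $q^2$ dependence of the first line gives $\re\Delta v_+=0$. That of the third then gives $\cos\phi_d\im\Delta v_+=0$, so $\Delta v_+=0$. The only conditions left are that $e^{-i\phi_d}a_+^2$ has the same modulus and the same imaginary part for both leptons. The complete set of solutions is therefore
\begin{equation}\label{eq:blind}
v_{+e}=v_{+\mu}\ ,\qquad a_{+e}\in\left\{\pm a_{+\mu},\ \pm i e^{i\phi_d}a_{+\mu}^*\right\}.
\end{equation}
The last two reflect the usual ambiguity in extracting a phase from its sine. For example, take $C_{10\mu}=C_{10}^{\rm SM}=-4.31$, $\phi_d=44.4^\circ$ \cite{FMRV}, any universal $C_9$ and no primed operators. Then
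\begin{equation}\label{eq:example}
C_{10e}=-3.02+3.08\,i\ ,\qquad |\Delta C_{10}|=3.3\ ,
\end{equation}
gives $R_K=1$ and equal CP asymmetries in every bin. This point lies outside the one-coefficient scenarios of \cite{source,FMRV}, and no improvement in the precision of these observables can reveal it.

The extraction of $\Delta C_9$ has a different limitation. Take real couplings and a known universal $a_+$. The asymmetries in \eqref{eq:K} are then $0$ and $\sin\phi_d$, and the data fix only $r_\ell(q^2)=|v_{+\ell}+h_K|$. Any real $\Delta v_+$ that satisfies
\begin{equation}
|r_e-r_\mu|\le|\Delta v_+|\le r_e+r_\mu
\end{equation}
throughout the measured range reproduces these data for some $h_K$. To see this, choose $h_K(q^2)$ on the intersection of the circles of radii $r_e$ and $r_\mu$ around $-v_{+e}$ and $-v_{+\mu}$. Additional information on $h_K$, such as the models used in \cite{FMRV,finger}, is thus indispensable.

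\section{Closing the parameter space for electron--muon universality violation}
We now turn to the self-tagging decay $\bar B\to\bar K^*(\to\bar K\pi)\ell^+\ell^-$, with a narrow $K^*$. We restore the lepton masses, with $\beta=(1-4m_\ell^2/q^2)^{1/2}$, and allow any phases in $\mathcal H_{\rm had}$. In the conventions of \cite{ABBBSW}, the transversity amplitudes take the form
\begin{equation}\label{eq:amp}
\begin{aligned}
\mathcal M^{L,R}_{0,\parallel}&=\sqrt\beta\,f_{0,\parallel}\,(y_{0,\parallel}\mp a_-)\ ,&\qquad y_{0,\parallel}&=v_-+h_{0,\parallel}(q^2)\ ,\\
\mathcal M^{L,R}_\perp&=\sqrt\beta\,f_\perp\,(y_\perp\mp a_+)\ ,& y_\perp&=v_++h_\perp(q^2)\ .
\end{aligned}
\end{equation}
The $h_\lambda$ contain the entire photon contribution, including the dipole terms, charm loops and resonances. We treat them as three \emph{arbitrary} complex functions. The $f_\lambda(q^2)$ are real and flavour independent. In terms of the local form factors $V$, $A_1$ and $A_{12}$ \cite{BSZ}, their ratios are
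\begin{equation}\label{eq:ff}
\frac{f_0}{f_\parallel}=\frac{4\sqrt2\,m_Bm_{K^*}}{(m_B+m_{K^*})\sqrt{q^2}}\frac{A_{12}}{A_1}\ ,\qquad
\frac{f_\perp}{f_\parallel}=-\frac{2m_B|\vec p_{K^*}|}{(m_B+m_{K^*})^2}\frac{V}{A_1}\ ,
\end{equation}
where $\vec p_{K^*}$ is the $K^*$ momentum in the $B$ rest frame.

Let $G^\pm_{\lambda\lambda'}=\mathcal M^L_\lambda\mathcal M^{L*}_{\lambda'}\pm\mathcal M^R_\lambda\mathcal M^{R*}_{\lambda'}$. We use the following nine coefficients of the angular distribution, whose expressions are exact in $m_\ell$ \cite{ABBBSW}:
\begin{equation}
\begin{aligned}
I_2^c&=-\beta^2G^+_{00}\ ,& 2I_2^s-I_3&=\beta^2G^+_{\parallel\parallel}\ ,& 2I_2^s+I_3&=\beta^2G^+_{\perp\perp}\ ,\\
I_4&=\tfrac{1}{\sqrt2}\beta^2\re G^+_{0\parallel}\ ,& I_5&=\sqrt2\beta\re G^-_{0\perp}\ ,& I_6^s&=2\beta\re G^-_{\parallel\perp}\ ,\\
I_7&=\sqrt2\beta\im G^-_{0\parallel}\ ,& I_8&=\tfrac{1}{\sqrt2}\beta^2\im G^+_{0\perp}\ ,& I_9&=-\beta^2\im G^+_{\parallel\perp}\ .
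\end{aligned}
\end{equation}
Inserting \eqref{eq:amp} and dividing by the prefactors, we obtain
\begin{equation}\label{eq:j}
\begin{aligned}
j_0&\equiv-I_2^c/(2\beta^3f_0^2)&&=|y_0|^2+|a_-|^2\ ,\\
j_{\parallel,\perp}&\equiv(2I_2^s\mp I_3)/(2\beta^3f_{\parallel,\perp}^2)&&=|y_{\parallel,\perp}|^2+|a_\mp|^2\ ,\\
j_4&\equiv I_4/(\sqrt2\beta^3f_0f_\parallel)&&=\re(y_0y_\parallel^*)+|a_-|^2\ ,\\
j_5&\equiv-I_5/(2\sqrt2\beta^2f_0f_\perp)&&=\re(y_0a_+^*+a_-y_\perp^*)\ ,\\
j_6&\equiv-I_6^s/(4\beta^2f_\parallel f_\perp)&&=\re(y_\parallel a_+^*+a_-y_\perp^*)\ ,\\
j_7&\equiv-I_7/(2\sqrt2\beta^2f_0f_\parallel)&&=\im(y_0a_-^*+a_-y_\parallel^*)\ ,\\
j_8&\equiv I_8/(\sqrt2\beta^3f_0f_\perp)&&=\im(y_0y_\perp^*+a_-a_+^*)\ ,\\
j_9&\equiv-I_9/(2\beta^3f_\parallel f_\perp)&&=\im(y_\parallel y_\perp^*+a_-a_+^*)\ .
\end{aligned}
\end{equation}

The construction rests on the combination $\mathcal M_0^{L,R}/f_0-\mathcal M_\parallel^{L,R}/f_\parallel=\sqrt\beta\,D$, where
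\begin{equation}
D(q^2)\equiv y_0-y_\parallel=h_0-h_\parallel\ .
\end{equation}
All semileptonic coefficients cancel in $D$. It is a pure photon amplitude, identical for electrons and muons, and so it can serve as a common reference against which their couplings interfere. Taking differences in \eqref{eq:j} isolates this interference:
\begin{equation}\label{eq:X}
\begin{aligned}
X_1&\equiv\tfrac12(j_0-j_\parallel)&&=\re(D^*v_-)+\tfrac12\left(|h_0|^2-|h_\parallel|^2\right),\\
X_2&\equiv j_9-j_8&&=\im(D^*v_+)+\im(D^*h_\perp)\ ,\\
X_3&\equiv j_5-j_6&&=\re(D^*a_+)\ ,\\
X_4&\equiv-j_7&&=\im(D^*a_-)\ ,\\
U&\equiv j_0+j_\parallel-2j_4&&=|D|^2\ .
\end{aligned}
\end{equation}
No expansion has been made, yet all terms quadratic in $v_\pm$ and $a_\pm$ have cancelled. Such terms are the source of the degeneracies in $R_K$ and in \eqref{eq:blind}. The list \eqref{eq:X} is exhaustive. The nine $j_i$ contain four linearly independent quadratic forms, namely $|v_\pm|^2+|a_\pm|^2$, $\re(v_-a_+^*+a_-v_+^*)$ and $\im(v_-v_+^*+a_-a_+^*)$, so exactly five independent combinations are free of them.

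We define bin averages by $\av X=\int dq^2\,w(q^2)X(q^2)$, where $w$ is any real weight of unit integral, the same for both leptons. Each $\av{X_i}$ is linear in the decay distribution. It can thus be measured as an angular moment \cite{moments}, with the prefactors in \eqref{eq:j} applied event by event. We solve \eqref{eq:X} first for real and then for complex $C_9$ and $C_{10}$, and finally add the primed coefficients.

\subsection{Real Wilson coefficients}
For real coefficients and $C_9'=C_{10}'=0$, the purely hadronic term in $X_1$ cancels between the flavours. This leaves $\av{\Delta X_1}=\av{\re D}\Delta C_9$ and $\av{X_{3\ell}}=\av{\re D}C_{10\ell}$. The same unknown number multiplies both, so that
\begin{equation}\label{eq:real}
\frac{C_{9e}-C_{9\mu}}{C_{10\mu}}=\frac{\av{\Delta X_1}}{\av{X_{3\mu}}}\ ,\qquad
\frac{C_{10e}}{C_{10\mu}}=\frac{\av{X_{3e}}}{\av{X_{3\mu}}}
\end{equation}
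whenever $\av{X_{3\mu}}\ne0$. These relations also hold for CP-averaged moments, since CP averaging changes only the common factor. They distinguish the universal value of $C_{9e}$ from the second real solution allowed by $R_K$ \cite{source}. For comparison, $\widetilde M$ is proportional to $\Delta C_9/D$ when $\Delta C_{10}=0$ and $D$ is real (see Eq.~(23) of \cite{CDMV}). In \eqref{eq:real}, the muon data supply the value of $D$.

The condition on the denominator can be checked in the muon channel. At a zero of the forward--backward asymmetry we have $j_6=0$, so $X_3$ is proportional to $I_5$ whatever the form factors are. The zeros of $I_5$ and $I_6^s$ are observed at different values of $q^2$ \cite{LHCbmm}, so suitable bins exist.

\subsection{Complex Wilson coefficients}
For complex coefficients, still with $C_9'=C_{10}'=0$, we combine the moments into
\begin{equation}
W=X_1+iX_2\ ,\qquad Z=X_3+iX_4\ .
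\end{equation}
Equation \eqref{eq:X} gives $\Delta W=D^*\Delta C_9$ and $Z_\ell=D^*C_{10\ell}$. Averaging and dividing yields our main result: in any bin with $\av{Z_\mu}\ne0$,
\begin{equation}\label{eq:main}
\boxed{\ \frac{C_{9e}-C_{9\mu}}{C_{10\mu}}=\frac{\av{W_e}-\av{W_\mu}}{\av{Z_\mu}}\ ,\qquad
\frac{C_{10e}}{C_{10\mu}}=\frac{\av{Z_e}}{\av{Z_\mu}}\ }
\end{equation}
In particular, universality holds \emph{if and only if} $\av{W_e}=\av{W_\mu}$ and $\av{Z_e}=\av{Z_\mu}$ in one such bin.

The derivation uses only the $\bar B$ decay and needs neither a strong phase nor a time-dependent measurement. It remains valid with CKM-suppressed up-quark loops and with CP-violating NP in the dipole or four-quark operators, since these only change the $h_\lambda$. The $B$ decay independently determines the complex conjugates of the same two ratios.

In the scenario of \cite{source}, where $C_{10\ell}=C_{10}^{\rm SM}$, the first relation reduces the allowed region for $C_{9e}-C_{9\mu}$ to a point, up to experimental and form-factor errors. No benchmark for $C_{9\mu}$ is needed. The second relation separates all four solutions in \eqref{eq:blind}. The common value of $\re C_9$ cannot be found in this way, or in any other way that leaves the $h_\lambda$ arbitrary, because a universal real shift can be absorbed into them.

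\subsection{Right-handed currents}
With primed operators, the four complex differences $\Delta v_\pm$ and $\Delta a_\pm$ contain eight real parameters. We assume $\re a_{\pm\mu}\ne0$ and use these two numbers as units; both equal $C_{10}^{\rm SM}$ in the SM. In this subsection we again take $\mathcal H_{\rm had}$ to have no relative weak phase. The CP-conjugate $\bar X$ of a quantity $X$ then follows from $v_\pm\to v_\pm^*$ and $a_\pm\to a_\pm^*$ at fixed $h_\lambda$. With $X^{\Ev,\Od}=(X\pm\bar X)/2$, Eq.~\eqref{eq:X} splits into
\begin{equation}\label{eq:split}
\begin{aligned}
\Delta X_1^\Ev&=\re D\,\re\Delta v_-\ ,&\qquad X_1^\Od&=\im D\,\im v_-\ ,\\
X_2^\Od&=\re D\,\im v_+\ ,& \Delta X_2^\Ev&=-\im D\,\re\Delta v_+\ ,\\
X_3^\Ev&=\re D\,\re a_+\ ,& X_3^\Od&=\im D\,\im a_+\ ,\\
X_4^\Od&=\re D\,\im a_-\ ,& X_4^\Ev&=-\im D\,\re a_-\ .
\end{aligned}
\end{equation}
The quantities $X_2^\Od$ and $X_4^\Od$ are built from the T-odd CP asymmetries, which are known to survive without strong phases \cite{BHP}. The left column determines four parameters,
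\begin{equation}\label{eq:first}
\frac{(\re\Delta v_-,\ \im\Delta v_+,\ \re\Delta a_+,\ \im\Delta a_-)}{\re a_{+\mu}}
=\frac{\av{(\Delta X_1^\Ev,\ \Delta X_2^\Od,\ \Delta X_3^\Ev,\ \Delta X_4^\Od)}}{\av{X_{3\mu}^\Ev}}\ .
\end{equation}
For the other four there are two cases. They are distinguished by the muonic observable $S_7$, which is proportional to $X_{4\mu}^\Ev$.

\paragraph{Non-vanishing $S_7$.}
We choose a bin with $\av{X_{4\mu}^\Ev}\ne0$, which may differ from the one in \eqref{eq:first}. The right column of \eqref{eq:split} gives
\begin{equation}\label{eq:second}
\frac{(\im\Delta v_-,\ \re\Delta v_+,\ \im\Delta a_+,\ \re\Delta a_-)}{\re a_{-\mu}}
=\frac{\av{(-\Delta X_1^\Od,\ \Delta X_2^\Ev,\ -\Delta X_3^\Od,\ \Delta X_4^\Ev)}}{\av{X_{4\mu}^\Ev}}\ .
\end{equation}
Since the $h_\lambda$ are arbitrary, this bin may lie next to a charmonium resonance. Current data hint at a non-zero $S_7$. The idea of using it to calibrate strong phases appears in \cite{ACS}, within a parametrization of the $h_\lambda$.

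\paragraph{Vanishing $S_7$.}
We collect the four missing parameters in
\begin{equation}
\xi=\re a_-+i\im v_-\ ,\qquad \zeta=\re v_+-i\im a_+\ .
\end{equation}
With $P_\parallel=\re y_\parallel$ and $P_\perp=\re y_\perp$, Eq.~\eqref{eq:j} gives
\begin{equation}
\begin{aligned}
j_6^\Ev&=P_\perp\re a_-+\im v_-\im a_++P_\parallel\re a_++\im a_-\im v_+\ ,\\
j_9^\Od&=P_\perp\im v_--\re a_-\im a_+-P_\parallel\im v_++\im a_-\re a_+\ .
\end{aligned}
\end{equation}
For any $h_\lambda$, these combine into
\begin{equation}\label{eq:Q}
Q\equiv j_6^\Ev+ij_9^\Od=(\re h_\perp+\zeta)\,\xi+(P_\parallel+i\im a_-)(\re a_+-i\im v_+)\ .
\end{equation}
If $S_7$ vanishes throughout the measured range, $D$ is real there by \eqref{eq:split}. Then $U=D^2$ and $j_4-j_\parallel=\re(Dy_\parallel^*)=DP_\parallel$. Together with the left column of \eqref{eq:split}, this expresses the last term of \eqref{eq:Q} through data. Wherever $U\ne0$, we can therefore measure
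\begin{equation}\label{eq:T}
T\equiv Q-\frac{(j_4^\Ev-j_\parallel^\Ev+iX_4^\Od)(X_3^\Ev-iX_2^\Od)}{U}=(\re h_\perp+\zeta)\,\xi\ .
\end{equation}
Let $[X]=X(q_1^2)-X(q_2^2)$ for two such points. Then $[T_\ell]=[\re h_\perp]\,\xi_\ell$, and in particular $\re[T_\mu]=[\re h_\perp]\re a_{-\mu}$. If this measurable quantity is non-zero, we find
\begin{equation}\label{eq:third}
\frac{\xi_\ell}{\re a_{-\mu}}=\frac{[T_\ell]}{\re[T_\mu]}\ ,\qquad
\Delta\zeta=\frac{T_e}{\xi_e}-\frac{T_\mu}{\xi_\mu}\ .
\end{equation}
The second relation needs the common normalization of the $j_i$, which is fixed by $(X_{3\mu}^\Ev)^2=U(\re a_{+\mu})^2$. It fails only for $\xi_e=0$, where the first relation has already established universality violation. Unlike the preceding results, \eqref{eq:third} requires data differential in $q^2$. If $\im D$ is small but non-zero, the only changes are $U=(\re D)^2+(\im D)^2$ and $j_4^\Ev-j_\parallel^\Ev=P_\parallel\re D+\im D\im h_\parallel$. The corrections to \eqref{eq:T} are thus of second order in the absorptive parts.

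\paragraph{A complete null test.}
Equation \eqref{eq:Q} also provides a binned test that applies in both cases. Suppose that the four numerators in \eqref{eq:first} vanish. The last term of \eqref{eq:Q} is then universal, and
\begin{equation}
\av{\Delta Q}=\av{\re h_\perp}\Delta\xi+\Delta(\zeta\xi)\ .
\end{equation}
Suppose further that $\av{\Delta Q}=0$ in two bins with different $\av{\re h_\perp}$. Subtracting the two equations gives $\Delta\xi=0$. Either one then reads $\xi_\mu\Delta\zeta=0$, and $\xi_\mu\ne0$ implies $\Delta\zeta=0$. These eight real moments therefore vanish if and only if $C_9$, $C_{10}$, $C_9'$ and $C_{10}'$ are all universal.

\subsection{Size of the signals and remaining uncertainties}
The following estimates serve only as orientation; the derivations above do not use them. At large recoil and without four-quark operators, $h_0\simeq2m_bC_7/m_B$ and $h_{\parallel,\perp}\simeq2m_bm_BC_7/q^2$ \cite{ABBBSW}. For $C_7=-0.292$ and $m_b=4.18$~GeV, this gives $D\simeq3.8$ at $q^2=3~{\rm GeV}^2$. The reference amplitude is thus comparable to $C_9^{\rm SM}=4.07$. Similarly, $\av{\re h_\perp}\simeq-7.6$ and $-2.6$ in the bins $[1.1,2.5]$ and $[4,6]~{\rm GeV}^2$. The photon pole provides both the non-zero $\re D$ and the variation of $\re h_\perp$ that we have required.

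At $q^2=3~{\rm GeV}^2$, SM couplings give $j_0\simeq32$ and $j_{\parallel,\perp}\simeq19$. We take $|f_\perp|=|f_\parallel|$ and a longitudinal fraction $F_L=0.8$. The coefficients $I_{7,8,9}$, normalized to the rate, then have magnitudes of about $0.016\,|j_7|$, $0.008\,|j_8|$ and $0.005\,|j_9|$. The hidden point \eqref{eq:example} produces an electronic CP asymmetry $|A_7|\simeq0.2$. Each normalized coefficient has a statistical error of roughly $1/\sqrt N$ for $N$ background-free electron events. With a much larger muon sample, we therefore expect
\begin{equation}
\sigma(\im\Delta C_{10})\sim20/\sqrt N\ ,\qquad \sigma(\im\Delta C_9)\sim60/\sqrt N\ .
\end{equation}
A fit that assumes a model for the $h_\lambda$ can be statistically more precise. Equation \eqref{eq:main} offers a check of such a fit that is independent of the model.

An error in the ratios \eqref{eq:ff} multiplies each $j_i$ by a flavour-independent factor $1+\epsilon_i(q^2)$. The electron--muon differences change by terms $\av{\epsilon_i\Delta j_i}$, which vanish for universal couplings. Form-factor errors can thus distort a signal in proportion to its size, but cannot create one. A further check is the relation $\Delta U=0$, which by \eqref{eq:X} holds for any values of the couplings. As in other angular analyses, the $K\pi$ S wave must be separated and photon radiation accounted for. Residual QED effects are at the percent level for $R_{K^{(*)}}$ \cite{BIP}; we have not calculated them for the new moments.

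\section{Conclusions}
Equal rates and equal CP asymmetries in $B\to Ke^+e^-$ and $B\to K\mu^+\mu^-$ do not establish electron--muon universality, and we have identified the couplings that escape these tests. In $B\to K^*\ell^+\ell^-$, one combination of polarizations is produced by the photon alone. Its interference with the remaining amplitudes is linear in the semileptonic Wilson coefficients, and its size is measured in the muon channel. This determines the complex electron--muon differences uniquely and without any model of the charm loop, also in the presence of right-handed currents. Measuring these moments separately for $B$ and $\bar B$ decays would cover the whole space of vector and axial-vector universality violation that $R_K$ leaves open.

\end{document}
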